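\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[square,numbers]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\lip}{\mathrm{Lip}}

\title{Multivariate Poisson and Poisson process approximations by card shuffling}
\author{Claude}
\date{Autonomous unpublished manuscript}

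\begin{document}
\maketitle

\begin{abstract}
This note gives an elementary proof of the bound of Pianoforte and Turin for
multivariate Poisson approximation in the Wasserstein distance, with the same
hypotheses and constants. We walk from one lattice point to another by turning
over shuffled red and black cards, and add up the increments of the test
function. The only estimate needed for the resulting identity comes from the
fact that one given card precedes another with probability $1/2$. No Stein
factors, Markov processes or integrals are used. The bound for Poisson process
approximation follows at once, and an application to Bernoulli random vectors
shows that the constants in the multivariate bound are optimal.
\end{abstract}

\section{Introduction and main results}

Let $d\in\N$ and $\N_0=\{0,1,2,\dots\}$. We compare an integrable random vector
$\bX=(X_1,\dots,X_d)$ in $\N_0^d$ with a Poisson random vector
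$\bP=(P_1,\dots,P_d)$, by which we mean that $P_1,\dots,P_d$ are independent
Poisson variables. The error is measured by the Wasserstein distance
\[
	d_W(\bX,\bP)=\sup_{g\in\lip^d(1)}\big|\E[g(\bX)]-\E[g(\bP)]\big|,
\]
where $\lip^d(1)$ consists of all $g:\N_0^d\to\R$ such that
$|g(\bx)-g(\by)|\le\sum_{i=1}^d|x_i-y_i|$ for $\bx,\by\in\N_0^d$.

Classical results on this problem concern the weaker total variation distance;
see for instance \cite{AGG,Barbour,BHJ,Roos}. Building on the univariate work
\cite{PS}, Pianoforte and Turin \cite{PT} bounded $d_W(\bX,\bP)$ in terms of
approximate size bias couplings, and Nualart and Zhang \cite{NZ} later applied
their result to subgraph counts. Our purpose is to give a simpler and
self-contained proof of that result, which we now state.

We abbreviate $(x_j,\dots,x_k)$ to $x_{j:k}$, an empty list if $j>k$, and write
$\be_i$ for the $i$-th unit vector, in the dimension required by the context.

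\begin{theorem}[{\cite[Theorem 1.1]{PT}}]
\label{theo:1}
Let $\bX$ and $\bP$ be as above, with $\E[P_i]=\lambda_i\in[0,\infty)$. For each
$i=1,\dots,d$, let $\bZ^{(i)}$ be an arbitrary $\Z^i$-valued random vector on the
probability space of $\bX$, and for $m_{1:i}\in\N_0^i$ with $m_i\ne0$ put
\begin{equation}
\label{eq:q}
	q^{(i)}_{m_{1:i}}=m_i\P\big(X_{1:i}=m_{1:i}\big)
	-\lambda_i\P\big(X_{1:i}+\bZ^{(i)}=m_{1:i}-\be_i\big).
\end{equation}
Then
\begin{equation}
\label{eq:main}
	d_W(\bX,\bP)\le\sum_{i=1}^d\Bigg(\lambda_i\E\big|Z^{(i)}_i\big|
	+2\lambda_i\sum_{j=1}^{i-1}\E\big|Z^{(i)}_j\big|
	+\sum_{\substack{m_{1:i}\in\N_0^i\\ m_i\ne0}}\big|q^{(i)}_{m_{1:i}}\big|\Bigg).
\end{equation}
\end{theorem}

The numbers in \eqref{eq:q} measure how far $X_{1:i}+\bZ^{(i)}+\be_i$ is from
having the law of $X_{1:i}$ size biased by $X_i$. Note that $\lambda_i$ may
differ from $\E[X_i]$, and that $X_{1:i}+\bZ^{(i)}$ may have negative components.

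The second main result of \cite{PT} is about point processes. For point
processes $\xi$ and $\eta$ with finite intensity measures on a measurable space
$\X$, the distance introduced there is
\[
	d_\pi(\xi,\eta)=\sup_{d,\,A_{1:d}}
	d_W\big((\xi(A_1),\dots,\xi(A_d)),(\eta(A_1),\dots,\eta(A_d))\big).
\]
Here and below, the supremum is over all $d\in\N$ and all tuples $A_{1:d}$ of
pairwise disjoint measurable subsets of $\X$.

\begin{theorem}[{\cite[Theorem 1.3]{PT}}]
\label{theo:2}
Let $\xi$ and $\eta$ be as above, and suppose that $\eta$ is a Poisson process
with intensity measure $\lambda$. To every tuple $A_{1:i}$ of pairwise disjoint
measurable sets attach a $\Z^i$-valued random vector $\bZ^{A_{1:i}}$ on the
probability space of $\xi$. Define $q^{A_{1:i}}_{m_{1:i}}$ by \eqref{eq:q} with
$X_{1:i}=(\xi(A_1),\dots,\xi(A_i))$, $\lambda_i=\lambda(A_i)$ and
$\bZ^{(i)}=\bZ^{A_{1:i}}$. Then
\[
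	d_\pi(\xi,\eta)\le\sup_{d,\,A_{1:d}}\ \sum_{i=1}^d\Bigg(
	2\lambda(A_i)\sum_{j=1}^i\E\big|Z^{A_{1:i}}_j\big|
	+\sum_{\substack{m_{1:i}\in\N_0^i\\ m_i\ne0}}\big|q^{A_{1:i}}_{m_{1:i}}\big|\Bigg).
\]
\end{theorem}

The proof of Theorem~\ref{theo:1} in \cite{PT} exchanges the components one at a
time and solves Stein's equation \cite{Chen} in each of them, conditionally on
the others. The constants come from two bounds on the solution, which are quoted
from Barbour and Xia \cite[Theorem 1.1]{BX}. The shortest earlier route to these
bounds that we know is Barbour's generator method \cite{Barbour}; see
\cite[Section 2]{LMX} for an account. One introduces an immigration--death
process, shows that a time integral of its semigroup converges and solves
Stein's equation for unbounded Lipschitz test functions, and then couples
processes started from neighbouring states.

We replace this construction, together with the exchange of components, by one
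finite telescoping sum. It gives an identity between two \emph{deterministic}
points of $\N_0^d$, Proposition~\ref{prop:walk}, in which the Poisson
distribution plays no part. That distribution enters afterwards, and only through
the relation $k\P(P_i=k)=\lambda_i\P(P_i=k-1)$. Nothing from the literature is
used in the proof.

Averaging a telescoping sum over random orders is an idea of Shapley
\cite{Shapley}, and for $d=1$ our identity is an instance of the fact that the
Shapley values of a game add up to its total worth. Chatterjee \cite{Chatterjee}
used averaging of this kind for normal approximation. We are not aware of an
earlier use of the red and black cards for Poisson approximation. The order in
which we treat the components, the way \eqref{eq:q} is inserted, and the passage
to Theorem~\ref{theo:2} follow \cite{PT}. The relation to Barbour's formula is
explained in Remark~\ref{rem:stein}.

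Both theorems are proved in Section~\ref{sec:proofs}. The applications in
\cite{PT} therefore need no change, and in Section~\ref{sec:appl} we only show
that none of the constants in \eqref{eq:main} can be lowered.

\section{Proofs of the main results}
\label{sec:proofs}

In this section we fix $g\in\lip^d(1)$ and write
$\Delta_ig(\bx)=g(\bx+\be_i)-g(\bx)$, so that $|\Delta_ig|\le1$. To shuffle a
pack of distinguishable cards means to put it in a uniformly random order.

For $a,b\in\N_0$, shuffle a pack of $a$ red cards, $b$ black cards and one joker,
and let
\[
	N_{a,b}=\#\{\text{red cards before the joker}\}
	+\#\{\text{black cards after the joker}\}.
\]
For $\bx,\by\in\N_0^d$ and $i=1,\dots,d$, define
\[
	H_i(\bx,\by)=\E\big[\Delta_ig(x_{1:i-1},N_{x_i,y_i},y_{i+1:d})\big].
\]

\begin{lemma}
\label{lem:half}
For all $\bx,\by\in\N_0^d$ and $i=1,\dots,d$,
\[
	|H_i(\bx,\by)|\le1\quad\text{and}\quad|H_i(\bx+\be_i,\by)-H_i(\bx,\by)|\le1.
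\]
\end{lemma}

\begin{proof}
The first bound holds because $|\Delta_ig|\le1$. For the second, mark one red
card of the pack defining $N_{x_i+1,y_i}$, shuffle, and remove the marked card.
The remaining cards are in uniformly random order, so this couples
$N_{x_i+1,y_i}$ with $N_{x_i,y_i}$. The two counts agree unless the marked card
was before the joker. This has probability $1/2$, and any two values of
$\Delta_ig$ differ by at most $2$.
\end{proof}

\begin{proposition}
\label{prop:walk}
For all $\bx,\by\in\N_0^d$,
\begin{equation}
\label{eq:walk}
	g(\bx)-g(\by)=\sum_{i=1}^d\big(x_iH_i(\bx-\be_i,\by)-y_iH_i(\bx,\by-\be_i)\big),
\end{equation}
where terms with coefficient $x_i=0$ or $y_i=0$ are omitted.
\end{proposition}

\begin{proof}
For each $i$, shuffle a pack of $x_i$ red and $y_i$ black cards, with no joker.
Start at $\by$ and turn over the cards one by one, going through the packs in the
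order $1,\dots,d$. Take a step $\be_i$ for each red card of pack $i$, and a step
$-\be_i$ for each black one. The walk ends at $\bx$, so the increments of $g$
along it add up to $g(\bx)-g(\by)$.

Fix a card $c$ of pack $i$. Let $N$ count the red cards before $c$ and the black
cards after $c$ in this pack, and put $\bv=(x_{1:i-1},N,y_{i+1:d})$. If $c$ is
red, its step leads from $\bv$ to $\bv+\be_i$. If $c$ is black, its step leads
from $\bv+\be_i$ to $\bv$. Regarding $c$ as the joker, we see that $N$ has the
law of $N_{x_i-1,y_i}$ in the first case and of $N_{x_i,y_i-1}$ in the second.
The expected increment of $g$ at $c$ is thus $H_i(\bx-\be_i,\by)$ or
$-H_i(\bx,\by-\be_i)$, respectively. Summing over all cards gives
\eqref{eq:walk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
As $H_i(\bx,\by)$ depends on $\bx$ only through $x_{1:i}$, we may set
$h_i(x_{1:i})=\E[H_i(\bx,\bP)]$ on $\N_0^i$, and $h_i=0$ on the rest of $\Z^i$.
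Then $|h_i|\le1$ by Lemma~\ref{lem:half}. Since the components of $\bP$ are
independent and $k\P(P_i=k)=\lambda_i\P(P_i=k-1)$, we have
$\E[P_iH_i(\bx,\bP-\be_i)]=\lambda_ih_i(x_{1:i})$. Hence \eqref{eq:walk} with
$\by=\bP$ gives, on taking expectations,
\begin{equation}
\label{eq:avg}
	g(\bx)-\E[g(\bP)]=\sum_{i=1}^d\big(x_ih_i(x_{1:i}-\be_i)-\lambda_ih_i(x_{1:i})\big).
\end{equation}
Next, multiply \eqref{eq:q} by $h_i(m_{1:i}-\be_i)$ and sum over $m_{1:i}$. The
series converge absolutely because $\E[X_i]<\infty$, and $m_{1:i}-\be_i$ runs
through $\N_0^i$, outside which $h_i$ vanishes. Therefore
\[
	\big|\E[X_ih_i(X_{1:i}-\be_i)]-\lambda_i\E[h_i(X_{1:i}+\bZ^{(i)})]\big|
	\le\sum_{\substack{m_{1:i}\in\N_0^i\\ m_i\ne0}}\big|q^{(i)}_{m_{1:i}}\big|.
\]
Together with \eqref{eq:avg} at $\bx=\bX$, this yields
\[
	\big|\E[g(\bX)]-\E[g(\bP)]\big|\le\sum_{i=1}^d\Bigg(
	\lambda_i\E\big|h_i(X_{1:i}+\bZ^{(i)})-h_i(X_{1:i})\big|
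	+\sum_{\substack{m_{1:i}\in\N_0^i\\ m_i\ne0}}\big|q^{(i)}_{m_{1:i}}\big|\Bigg).
\]
So \eqref{eq:main} follows once we check that, for $\bu\in\N_0^i$ and
$\bz\in\Z^i$,
\[
	|h_i(\bu+\bz)-h_i(\bu)|\le|z_i|+2\sum_{j=1}^{i-1}|z_j|.
\]
This is trivial for $\bz=\mathbf 0$. For $\bz=\pm\be_i$ it follows from the
second bound of Lemma~\ref{lem:half} if $\bu+\bz\in\N_0^i$, and from the first
otherwise. For every other $\bz$, the right-hand side is at least $2$ and the
left-hand side is at most $2$.
\end{proof}

\begin{remark}
\label{rem:better}
The three cases just considered show that the first two terms in the $i$-th
summand of \eqref{eq:main} can be replaced by
\[
	\lambda_i\P\big(\bZ^{(i)}\in\{\be_i,-\be_i\}\big)
	+2\lambda_i\P\big(\bZ^{(i)}\notin\{\mathbf 0,\be_i,-\be_i\}\big).
\]
In particular, the refinement in \cite[Remark 2.3]{PT} is also recovered.
\end{remark}

\begin{remark}
\label{rem:stein}
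For $d=1$, identity \eqref{eq:avg} says that $k\mapsto-h_1(k-1)$ solves Stein's
equation. Thus the shuffle produces the usual solution, and Lemma~\ref{lem:half}
proves the two bounds that \cite{PT} takes from \cite{BX}. To recognize Barbour's
formula, shuffle by giving the cards independent uniform labels in $(0,1)$, as in
Owen's integral form of the Shapley value \cite{Owen}. Given that the joker has
label $t$, the count $N_{a,P_1}$ is the sum of a binomial variable with
parameters $(a,t)$ and an independent Poisson variable with mean
$(1-t)\lambda_1$. This is the law at time $-\log t$ of the immigration--death
process started at $a$. The simplification comes from keeping the number of black
cards fixed, which turns the verification of Stein's equation into the finite sum
\eqref{eq:walk}. The finer bounds of order $\lambda_1^{-1/2}$ in \cite{BX} are
not needed for Theorem~\ref{theo:1}, and we do not reprove them.
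\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:2}]
For pairwise disjoint measurable sets $A_1,\dots,A_d$, the vector
$(\xi(A_1),\dots,\xi(A_d))$ is integrable, and $(\eta(A_1),\dots,\eta(A_d))$ is a
Poisson random vector with means $\lambda(A_1),\dots,\lambda(A_d)$. Apply
Theorem~\ref{theo:1} to them with $\bZ^{(i)}=\bZ^{A_{1:i}}$, raise the
coefficient of $\E|Z^{(i)}_i|$ to $2\lambda(A_i)$, and pass to the supremum.
\end{proof}

\section{An application to Bernoulli random vectors}
\label{sec:appl}

The proof above gives $\E|Z^{(i)}_i|$ half the weight of the other components
because the marked card precedes the joker only half of the time. A single
Bernoulli random vector, the simplest case of \cite[Corollary 3.2]{PT}, shows
that both weights are the right ones.

\begin{proposition}
Suppose that Theorem~\ref{theo:1} remains true when the numerical coefficients
$1,2,1$ of the three terms in \eqref{eq:main} are replaced by absolute constants
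$c_1,c_2,c_3$. Then $c_1\ge1$, $c_2\ge2$ and $c_3\ge1$.
\end{proposition}

\begin{proof}
Let $p\in(0,1)$. Let $\bX$ equal each of $\be_1,\dots,\be_d$ with probability
$p/d$, and $\mathbf 0$ with probability $1-p$. Choose $\lambda_i=p/d$ and
$\bZ^{(i)}=-X_{1:i}$. Both terms in \eqref{eq:q} equal $p/d$ if $m_{1:i}=\be_i$
and vanish otherwise, so all $q^{(i)}_{m_{1:i}}$ are zero. For the test function
$g(\bx)=|x_1+\dots+x_d-1|$ we have $\E[g(\bX)]=1-p$ and
$\E[g(\bP)]=p-1+2e^{-p}$. The assumed bound therefore gives
\[
	2(e^{-p}-1+p)\le p^2\Big(\frac{c_1}{d}+\frac{c_2(d-1)}{2d}\Big).
\]
Dividing by $p^2$ and letting $p\to0$, we find that the bracket on the right is
at least $1$. Taking $d=1$ gives $c_1\ge1$, and letting $d\to\infty$ gives
$c_2\ge2$.

Finally, take $d=1$, $X_1=Z^{(1)}_1=0$ and $\lambda_1=1$. The only nonzero term
of the bound comes from $q^{(1)}_1=-1$, while $g(x)=x$ shows that
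$d_W(\bX,\bP)\ge1$. Hence $c_3\ge1$.
\end{proof}

\end{document}
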